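\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\epsilon}

\title{Presentations of the prelie algebras of Fliess operators\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

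\begin{document}
\maketitle

ABSTRACT. Foissy gave a presentation of the prelie algebra of Fliess operators in dimension one. We give one in every dimension $m\geq 2$, and we study the degrees of the relations for all $m$. If $m\geq 3$, the algebra is quadratic and our presentation is minimal. If $m=2$, quadratic and cubic relations suffice, and cubic ones are necessary. If $m=1$, we prove that Foissy's relations of bounded degree imply all the others, and that every degree from $2$ to $8$ is necessary.\\

AMS CLASSIFICATION. 17D25, 17B55, 16T05, 93B25.

\tableofcontents

\section*{Introduction}

In a (right) prelie algebra, the associator $(x\bullet y)\bullet z-x\bullet(y\bullet z)$ is symmetric in $y$ and $z$. Then $[y,z]=y\bullet z-z\bullet y$ is a Lie bracket, and $\bullet$ is a right action of this Lie algebra. Control Theory provides a family of examples. The Fliess operators with $m$ inputs and $m$ outputs give rise to a group, which governs output feedback \cite{GDE}, and its Lie algebra $\g(m)=\K\langle x_0,\ldots,x_m\rangle^m$ is prelie.

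Foissy proved that $\g(1)$ is minimally generated by the words $x_1^n$, and found a presentation \cite[theorems 12 and 30]{F1}. His relations are indexed by forests of arbitrary size. He later described minimal generators of the $m$ coordinate subalgebras of $\g(m)$ \cite{F2}, and introduced a family of products containing that of $\g(m)$ \cite{F3}. To our knowledge, no presentation of $\g(m)$ has been given for $m\geq 2$, and the degrees of the necessary relations have not been studied for any $m$.\\

The algebra $\g(m)$ is minimally generated by the words without $x_0$. We give these generators the weight $1$, and we denote by $r(m)$ the least $r\leq\infty$ such that $\g(m)$ is defined by relations of weight $\leq r$. We prove the following results.
\begin{enumerate}
\item If $m\geq 3$, then $r(m)=2$, and we give an explicit minimal presentation (theorem \ref{thm3}).
\item $r(2)=3$, and we give explicit defining relations of weights $2$ and $3$ (theorem \ref{thm2}).
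\item $8\leq r(1)<\infty$. Hence the presentation of \cite{F1} can be truncated at a bounded number of vertices, but not below eight (theorem \ref{thm1}).
\end{enumerate}
We do not determine the exact value of $r(1)$, nor a minimal subset of the cubic relations for $m=2$. The last remark of section \ref{s3} gives a finite rank condition which would imply $r(1)=8$.\\

The relations are read in a Lie algebra homology group, as in the prelie homology of \cite{CL} (lemma \ref{hopf}). For $m\geq 2$, the main point is that $\g(m)$ is generated in weight $1$ even as a Lie algebra (corollary \ref{lie}). For $m=1$, we pass to multilinear words with generic parameters, which we then degenerate. This follows the spirit of the work on tensor densities of Feigin and Fuchs \cite{FF}, and of Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. It also uses the Oudom--Guin construction \cite{OG}, the Sergeev--Veselov argument on weighted power sums \cite{SV}, and the Sinha--Walter description of cofree Lie coalgebras by trees \cite{SW}. Two technical results are proved in the appendix.\\

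{\bf Notation.} The base field $\K$ has characteristic zero. The length of a word $w$ is $|w|$, its mirror image is $\tilde w$, and $\sh$ is the shuffle product. We refer to \cite{Reu} for shuffle algebras and free Lie algebras.

\section{The prelie algebra $\g(m)$}

\subsection{Generators and relations}

We put $A=\K\langle x_0,\ldots,x_m\rangle$, $B=\K\langle x_1,\ldots,x_m\rangle$ and $\g=\g(m)=A\e_1\oplus\ldots\oplus A\e_m$.

\begin{defi}
For words $u,v$ and $1\leq i,k\leq m$, we put:
$$u\bullet v\e_i=\sum_{u=u'x_iu''}u'x_0(u''\sh v),\qquad u\e_k\bullet v\e_i=(u\bullet v\e_i)\e_k.$$
The \emph{weight} of $u$ is its number of letters $x_0$. The weight of $u\e_k$ is that of $u$ plus $1$.
\end{defi}

This product is the linearization of the composition of \cite{GDE}, and for $m=1$ it is the product of \cite{F1}. It is prelie: this is the case $a=0$, $F_i(x_j)=\delta_{i,j}x_0$ of \cite[section 3.2]{F3}. So $A$ is a right module over the Lie algebra $\g$, which acts by derivations of $\sh$ \cite[theorem 2]{F2}. All products are homogeneous for the weight and for the length. They are equivariant under $GL_m$, acting on $Vect(x_1,\ldots,x_m)$ and dually on $Vect(\e_1,\ldots,\e_m)$.

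\begin{lemma}\label{kappa}
For words $a\in B$, $v\in A$, and $1\leq i,j\leq m$, we put:
$$\kappa_{ji}(a,v)=\sum_{ax_j=bc}(-1)^{|c|}\,b\otimes(\tilde c\sh v)\e_i.$$
These elements and the $\emptyset\otimes v\e_i$ form a basis of $B\otimes\g$. The map $\bullet$ sends $\kappa_{ji}(a,v)$ to $\delta_{i,j}\,ax_0v$.
\end{lemma}

\begin{proof} The element $\kappa_{ji}(a,v)$ is $ax_j\otimes v\e_i$ plus terms with a shorter first factor, which gives the basis. Its image is:
$$\sum_{ax_j=b'x_id}b'x_0\Big(\sum_{d=b''c}(-1)^{|c|}\,b''\sh\tilde c\sh v\Big).$$
By the antipode identity of the shuffle algebra, the inner sum vanishes unless $d=\emptyset$. \end{proof}

Hence $\g\bullet\g$ is the part of weight $\geq 2$, and the elements $w\e_k$, with $w$ a word of $B$, form a minimal system of generators. Let $\PP$ be the free prelie algebra on the corresponding symbols $[w]_k$, and let $\I$ be the kernel of $\PP\longrightarrow\g$.

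\begin{defi}\label{rel}
By induction on the weight, we extend $w\longmapsto[w]_k\in\PP$ linearly to $A$ by the following formulas, where $a\in B$ and $v\in A$ are words:
$$K^k_{ji}(a,v)=\sum_{ax_j=bc}(-1)^{|c|}\,[b]_k\bullet[\tilde c\sh v]_i,\qquad [ax_0v]_k=K^k_{11}(a,v).$$
For $n\geq 2$, we denote by $\mathcal{R}_n$ the family of the following elements, where $v$ has weight $n-2$:
\begin{enumerate}
\item $[\emptyset]_k\bullet[v]_i$.
\item $K^k_{ji}(a,v)$, where $i\neq j$.
\item $K^k_{ii}(a,v)-K^k_{11}(a,v)$, where $i\geq 2$.
\end{enumerate}
\end{defi}

By lemma \ref{kappa}, $[w]_k$ is sent to $w\e_k$, $\mathcal{R}_n$ lies in the component $\I_n$ of weight $n$, and $\mathcal{R}_2$ is a basis of $\I_2$.\\

{\bf Examples.} If $i\neq j$, the following relations hold in $\g$:
$$[x_j]_k\bullet[v]_i=0,\qquad [x_lx_j]_k\bullet[v]_i=[x_l]_k\bullet[x_j\sh v]_i,\qquad [x_i]_k\bullet[v]_i=[x_j]_k\bullet[v]_j.$$

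\subsection{Relations as homology classes}

A homogeneous family generates $\I$ if, and only if, it spans $\overline\I=\I/(\I\bullet\PP+\PP\bullet\I)$. We say that \emph{relations of weight $n$ are necessary} if $\overline\I_n\neq 0$. Thus $r(m)$ is the supremum of these $n$.

\begin{lemma}\label{hopf}
$\overline\I_{n+1}\simeq H_1(\g,\g)_{n+1}=H_1(\g,A)_n^{\oplus m}$, where $\g$ acts on itself by $\bullet$. In each summand, $\mathcal{R}_{n+1}$ corresponds to a basis of the cycles of weight $n$ lying in $B\otimes\g$.
\end{lemma}

\begin{proof} As $\PP$ is the quotient of a free nonassociative algebra by the prelie identity, the product identifies $\PP_{\geq2}$ with the quotient of $\PP\otimes\PP$ by the elements $x\bullet y\otimes z-x\bullet z\otimes y-x\otimes[y,z]$. So $\PP_{\geq 2}/(\I\bullet\PP+\PP\bullet\I)$ is the quotient of $\g\otimes\g$ by the Chevalley--Eilenberg boundaries, and $\overline\I$ is the kernel of its map to $\g$. The last assertion follows from lemma \ref{kappa}. \end{proof}

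We shall work dually. A \emph{cocycle} on a submodule $M$ of $A$ is a bilinear form $\omega$ on $M\times\g$ such that:
$$\omega(u\bullet g,h)-\omega(u\bullet h,g)=\omega(u,[g,h]).$$
It is a \emph{coboundary} if $\omega(u,g)=\psi(u\bullet g)$ for a linear form $\psi$. All forms are taken homogeneous for the weight and the length, so they have finite support.

\section{Presentation in dimension $m\geq 2$}

\subsection{Generators of the Lie algebra}

{\bf Notations.}
\begin{enumerate}
\item $T$ is the graded dual of $(A,\sh)$. It is spanned by words, with the concatenation product and the coproduct $\Delta$ for which letters are primitive. Its antipode is $S$, and $S_1=S\otimes Id$.
\item For $x\in T$, we put $x'=x\otimes 1$ and $x''=1\otimes x$. The flip of $\Phi\in T\otimes T$ is $\Phi^\circ$.
\item For a word $w$, we put $\partial w=\sum_{w=ax_0b}a\otimes b$. This map is injective in positive weight.
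\item We put $\Gamma(a\otimes b)=\Delta(a)b''$. The map $\tau=S_1\Gamma$ is an involution of $T\otimes T$.
\end{enumerate}

\begin{lemma}\label{dual}
Let $\varphi,\psi\in T$. Then $\varphi(v\bullet w\e_j)=\psi(w\bullet v\e_i)$ for all $v,w\in A$ if, and only if, $(\partial\varphi)x_j'=\tau((\partial\psi)x_i')$.
\end{lemma}

\begin{proof} Let $\Xi$ be the bijection $a\otimes b\longmapsto a'\Delta(b)$. By definition of $\bullet$, $\varphi(v\bullet w\e_j)$ is the value of $\Xi((\partial\varphi)x_j')$ on $v\otimes w$. Moreover, $\Xi\tau(a\otimes b)=a''\Delta(b)=\Xi(a\otimes b)^\circ$. \end{proof}

\begin{prop}\label{key}
Let $\varphi_1,\varphi_2\in T$ be such that $\varphi_i(v\bullet w\e_j)=\varphi_j(w\bullet v\e_i)$ for all $v,w\in A$ and $i,j\in\{1,2\}$. Then $\partial\varphi_1=\partial\varphi_2=0$. The same holds for any other pair of distinct indices.
\end{prop}

\begin{proof} Let $U=Vect(x_1,x_2)$. For $x\in U$, let $\rho_x$ be the right multiplication by $x'$, and let $\lambda_x=-\tau\rho_x\tau$. With Sweedler's notation and $c_y(a)=S(a^{(1)})ya^{(2)}$, we have $c_y(ax)=[c_y(a),x]$, and:
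\begin{equation}\label{comm}
\lambda_y(a\otimes b)=ya\otimes b-a^{(1)}\otimes c_y(a^{(2)})b,\qquad
[\lambda_y,\rho_x](a\otimes b)=a^{(1)}\otimes[x,c_y(a^{(2)})]b.
\end{equation}
We put $\Phi_{x_i}=\partial\varphi_i$ and $\Psi_{x_i}=-\tau\Phi_{x_i}$, and we extend them linearly to $U$. By lemma \ref{dual}, $\rho_x\Phi_y=\lambda_y\Psi_x$ for all $x,y\in U$. In this proof, the degree is the length of the first tensor factor. Let us assume that $\Phi\neq0$, and let $p$ be the largest degree in $\Phi$ and $\Psi$.\\

{\it First step.} The components of degree $p$ satisfy $\Phi^p_yx'=y'\Psi^p_x$. Taking $x$ and $y$ independent shows that $p\geq 1$. Then $\Phi_y^p=y'\chi_d$ and $\Psi_x^p=\chi_dx'$, for a nonzero $\chi_d$ of degree $d=p-1$, which does not depend on $x$ or $y$.

We subtract $\lambda_y\chi_d$ from $\Phi_y$ and $\rho_x\chi_d$ from $\Psi_x$. Now $\rho_x\Phi_y-\lambda_y\Psi_x=[\lambda_y,\rho_x]\chi_d$, which has degree $\leq d$ by (\ref{comm}). So the same argument applies to the new components of degree $d$. We obtain $\chi=\chi_d+\chi_{d-1}$, and new $\Phi,\Psi$ of degree $<d$, such that:
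\begin{equation}\label{red}
\rho_x\Phi_y-\lambda_y\Psi_x=[\lambda_y,\rho_x]\chi.
\end{equation}

{\it Second step.} In degree $d$, (\ref{red}) gives $[x,y]''\chi_d\in(yT+Tx)\otimes T$. As $T$ has no zero divisors, $\chi_d\in(yT+Tx)\otimes T$ whenever $x$ and $y$ are independent. This excludes $d=0$.

If $d\geq 2$, we contract the first and last letters of the first factor of $\chi_d$ with two linear forms. The result vanishes whenever their restrictions to $U$ are independent. Such pairs of forms are Zariski dense, so $\chi_d=0$, a contradiction.

If $d=1$, we write $\chi_1=\sum_kx_k\otimes n_k$ and take $x=y=x_i$, with $i\in\{1,2\}$. In degree $0$, (\ref{red}) gives $\sum_k[x_i,[x_i,x_k]]n_k\in x_iT$. The words beginning with $x_k$ show that $n_k=0$ for $k\neq i$. Using both values of $i$, we get $\chi_1=0$, a contradiction. \end{proof}

\begin{cor}\label{lie}
If $m\geq2$, then $[\g,\g]=\g_{\geq 2}$. So the Lie algebra $\g$ is generated in weight $1$.
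\end{cor}

\begin{proof} A linear form of weight $\geq2$ vanishing on $[\g,\g]$ is a family $(\varphi_1,\ldots,\varphi_m)$ of elements of $T$ of positive weight. Any two of them satisfy the hypothesis of proposition \ref{key}. \end{proof}

\subsection{Reduction to a submodule}

Let $M$ be the submodule $Vect(x_1,\ldots,x_m)\oplus x_0A$ of $A$. For a cocycle $\omega$ on $M$, we put $\alpha_{ki}(v)=\omega(x_k,v\e_i)$ and $\beta(v,g)=\omega(x_0v,g)$. The cocycle identity on $(x_k,v\e_i,w\e_j)$ reads:
\begin{equation}\label{E}
\delta_{k,i}\,\beta(v,w\e_j)-\delta_{k,j}\,\beta(w,v\e_i)=\alpha_{ki}(v\bullet w\e_j)-\alpha_{kj}(w\bullet v\e_i).
\end{equation}

\begin{lemma}\label{M}
Let $m\geq2$ and $n\geq2$.
\begin{enumerate}
\item If $\alpha_{ki}=0$ for all $k,i$, then $\omega=0$. If $\alpha_{ki}=\delta_{k,i}\alpha$ for all $k,i$, then $\omega$ is a coboundary.
\item If all cocycles of weight $n$ on $M$ are coboundaries, then $\overline\I_{n+1}=0$.
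\item The family $\mathcal{R}_{n+1}$ spans $\overline\I_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. The first assertion is (\ref{E}) with $k=i\neq j$. For the second, subtract the coboundary of $x_0v\longmapsto\alpha(v)$.\\

2. Any nonempty word is uniquely written $au$, with $a$ a word of $B$ and $u$ a word of $M$. Let $A_{(l)}$ be spanned by $\emptyset$ and the words $au$ with $|a|\leq l$, and let $A_{(-1)}=\K\emptyset$. If $|a|=l$, then:
$$(au)\bullet g\equiv a(u\bullet g)\pmod{A_{(l-1)}}.$$
Let $\omega$ be a cocycle of weight $n$ on $A$. The form $\omega(\emptyset,-)$ vanishes on $[\g,\g]$, so it is zero by corollary \ref{lie}.

Assume that $\omega$ vanishes on $A_{(l-1)}\times\g$. For $|a|=l$, the form $\omega_a(u,g)=\omega(au,g)$ is then a cocycle on $M$, hence the coboundary of a form $\psi_a$. We put $\psi(au)=\psi_a(u)$ if $|a|=l$, and $\psi=0$ on the other words. After subtracting the coboundary of $\psi$, $\omega$ vanishes on $A_{(l)}\times\g$. We reach $\omega=0$ in finitely many steps, and lemma \ref{hopf} concludes.\\

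3. By lemma \ref{hopf}, we must show that a cocycle $\omega$ vanishing on the cycles of $B\otimes\g$ is a coboundary. It coincides with a coboundary on $B\otimes\g$, so we can assume that it vanishes there. In the induction above, each $\omega_a$ is then zero by point 1. So $\omega=0$. \end{proof}

\subsection{Dimension at least three}

\begin{theo}\label{thm3}
If $m\geq3$, the prelie algebra $\g(m)$ is presented by the generators $[w]_k$, where $w$ is a word in $x_1,\ldots,x_m$ and $1\leq k\leq m$, and the quadratic relations $\mathcal{R}_2$. No generator and no relation can be omitted.
\end{theo}

\begin{proof} Let $\omega$ be a cocycle on $M$ of weight $n\geq2$. The forms $\alpha_{ki}$ have weight $n-1>0$. If $k,i,j$ are distinct, (\ref{E}) shows that $\alpha_{ki}$ and $\alpha_{kj}$ satisfy the hypothesis of proposition \ref{key} for the pair $\{i,j\}$. So $\alpha_{ki}=0$ for all $k\neq i$.

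Now (\ref{E}) gives $\beta(v,w\e_j)=\alpha_{ii}(v\bullet w\e_j)$ whenever $i\neq j$. Given $i$ and $l$, we choose $j\notin\{i,l\}$. Then $\alpha_{ii}-\alpha_{ll}$ vanishes on $A\bullet A\e_j$, which contains all words of positive weight by lemma \ref{kappa}. So $\alpha_{ii}=\alpha_{ll}$.

By lemma \ref{M}, $\overline\I_{n+1}=0$. Hence $\I$ is generated by $\I_2$, of which $\mathcal{R}_2$ is a basis. \end{proof}

\subsection{Dimension two}

Here $m=2$ and $U=Vect(x_1,x_2)$.

\begin{lemma}\label{quad}
Let $\alpha:U\longrightarrow T$ be a homogeneous quadratic map, with values of a fixed weight $\geq2$. If $(\partial\alpha(x))x'$ is fixed by $\tau$ for all $x\in U$, then $\alpha=0$.
\end{lemma}

\begin{proof} We assume that $\alpha\neq0$, and we omit the argument $x$ from the notation. The hypothesis reads $S_1((\partial\alpha)x')=\Gamma((\partial\alpha)x')$.\\

{\it First step.} Among the words occurring in $\alpha$, we choose one whose suffix $b$ after the last $x_0$ is as short as possible. We write $\alpha=\gamma x_0b+\mbox{words not ending in }x_0b$, with $\gamma\neq0$. In the hypothesis, we extract the terms whose second factor is $b$, and then those whose second factor ends in $x_0b$. By minimality of $b$, only $\gamma x_0b$ contributes, and we get:
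\begin{equation}\label{gam}
S(\gamma x)=\gamma x,\qquad S_1((\partial\gamma)x')=\Gamma((\partial\gamma)x')+\Gamma(\partial\gamma)^\circ x'.
\end{equation}
The last term comes from $\Delta(\gamma x)b''$: each factorization $\gamma x=a_1x_0a_2$ gives $\Delta(a_1)(a_2\otimes x_0b)$.

As $\gamma$ has positive weight, the first equation gives $\gamma=x\chi$, with $S\chi=\chi$. Comparing the words beginning with $x_1$ and with $x_2$ shows that $\chi$ is linear in $x$. So $G=\partial\chi$ is a nonzero linear function of $x$. The equality $S\chi=\chi$ implies $(S_1G)^\circ=-S_1G$. The second equation of (\ref{gam}) becomes:
$$x'\,S_1(G)x'=(x'+x'')\big(\Gamma(Gx')+\Gamma(G)^\circ x'\big).$$

{\it Second step.} If $x\neq0$, $T\otimes T$ is a free left $\K[x',x'']$-module. So there is an element $Y$ such that:
$$S_1(G)x'=(x'+x'')Y,\qquad \Gamma(Gx')+\Gamma(G)^\circ x'=x'Y.$$
Left multiplication by $x'+x''$ is injective on $(T/Tx)\otimes T$, as the longest second factors show. Hence $Y=Fx'$ and $S_1G=(x'+x'')F$, for some $F$ with $F^\circ=-F$.

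This $F$ does not depend on $x$. Indeed, the linearity of $G$ gives:
$$\sum_{i=1}^2(x_i'+x_i'')\big(F(x_i)-F(x_1+x_2)\big)=0,$$
and the longest first factors show that both differences vanish.

Let $E=S_1F$, so that $G=x''E-Ex'$. By definition of $\Gamma$, we have $\Gamma(Gx')=-\Gamma(Ex')x'$ and $\Gamma(G)^\circ=-\Gamma(E)^\circ x''$. We substitute these and cancel $x'$ on the right:
$$x'F+\Gamma(Ex')+\Gamma(E)^\circ x''=0\qquad\mbox{for all }x\in U.$$
By proposition \ref{three} of the appendix, $F=0$. So $G=0$, a contradiction. \end{proof}

\begin{theo}\label{thm2}
The prelie algebra $\g(2)$ is presented by the generators $[w]_k$ and the relations $\mathcal{R}_2\cup\mathcal{R}_3$. Relations of weight $3$ are necessary, so $r(2)=3$.
\end{theo}

\begin{proof} Let $\omega$ be a cocycle on $M$ of weight $n\geq3$. For $x=sx_1+tx_2$, we put $\e=s\e_1+t\e_2$ and $y=tx_1-sx_2\in M$. As $y\bullet v\e=0$ for all $v$, the form
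$$\alpha(x)=\omega(y,-\,\e)=t^2\alpha_{12}+st(\alpha_{11}-\alpha_{22})-s^2\alpha_{21}$$
takes the same value on $v\bullet w\e$ and on $w\bullet v\e$. By lemmas \ref{dual} and \ref{quad}, it is zero. By lemma \ref{M}, $\overline\I_{n+1}=0$ for $n\geq3$, and $\mathcal{R}_3$ spans $\overline\I_3$.\\

The span $A_+$ of nonempty words is a direct summand of the module $A$. Let us consider the component of weight $2$ and length $3$ of the complex $C_q=A_+\otimes\Lambda^q\g$. As $SL_2$-modules, $U^*\simeq U$ and:
$$C_0=U^{\oplus3},\qquad C_1=(U^{\otimes3})^{\oplus9},\qquad C_2=U^{\otimes3}\oplus(U^{\otimes5})^{\oplus2}\oplus\big(U\otimes\Lambda^2(U\otimes U)\big).$$
The multiplicities of $U$ in these modules are $3$, $18$ and $2+10+2=14$. As $18>3+14$, we obtain $H_1(\g,A)_2\neq0$. \end{proof}

\section{Relations in dimension one}\label{s3}

\subsection{Multilinear words}

For an endomorphism $f$ of a space $R$, the prelie algebra $T(R,f)$ of \cite{F2} is the shuffle algebra on $R$, with $\emptyset\bullet v=0$ and $rw\bullet v=r(w\bullet v)+f(r)(w\sh v)$ for $r\in R$. Its augmentation ideal is $T_+(R,f)$. The next lemma is a variant of \cite[theorem 34 and section 5.2]{F1}.

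\begin{lemma}\label{iso}
Let $R=\K\langle x_1\rangle$, with $f(x_1^a)=x_1^{a-1}$ for $a\geq 1$ and $f(\emptyset)=0$. Then $\g(1)\simeq T_+(R,f)$, the weight corresponding to the length.
\end{lemma}

\begin{proof} We define $\Theta:T(R,f)\longrightarrow\K\emptyset\oplus x_0A$ by $\Theta(\emptyset)=\emptyset$ and $\Theta(rw)=x_0(r\sh\Theta(w))$. It respects $\sh$, by induction on the length. It is bijective, as $\Theta(r_1\ldots r_k)$ is $x_0r_1\ldots x_0r_k$ plus lexicographically smaller words.

For $v\in T_+(R,f)$, we write $\Theta(v)=x_0\bar v$. Since $\bullet\,\bar v$ is a derivation, $r\bullet\bar v=f(r)\sh\Theta(v)$ for $r\in R$. By induction, $\Theta(w)\bullet\bar v=\Theta(w\bullet v)$. So $v\longmapsto\bar v$ is the required isomorphism. \end{proof}

{\bf Notations.} These hold in the rest of this section and in section \ref{s42}.
\begin{enumerate}
\item $Z$ is a finite alphabet, with parameters $(z_x)_{x\in Z}$ in an extension of $\K$. Parameters are \emph{generic} if they are algebraically independent over $\K$.
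\item $Sh(Z)$ is the algebra $T(Vect(Z),f)$, where $f(x)=z_xx$. \emph{Juxtaposition now denotes the shuffle product}, with unit $1$, and $P_x$ is the left concatenation by $x$. We put $D_vu=u\bullet v$. So $D_v$ is a derivation, and:
$$D_vP_x(u)=P_x(D_vu+z_xvu).$$
\item $\m$ is the augmentation ideal of $Sh(Z)$, and $Q=\m/\m^2$. The powers $\m^b$ are stable under the $D_v$, so they are prelie subalgebras.
\item $\F_\lambda$ is the right $\m$-module $Sh(Z)$, with the action $u\cdot v=D_vu+\lambda vu$.
\item For $J\subseteq Z$, the suffix $[J]$ denotes the component of degree $1$ in each letter of $J$ and $0$ in the others. If $|Z|=n$, then $h(n)$ is the dimension of $H_1(\m,\F_\lambda)[Z]$ for generic $(\lambda,z)$.
\end{enumerate}

\begin{lemma}\label{hn}
Let $n\geq2$. Relations of weight $n+1$ are necessary in $\g(1)$ if, and only if, $h(n)\neq0$.
\end{lemma}

\begin{proof} The graded dual of $R^{\otimes(n+1)}$ is $\K[z_0,\ldots,z_n]$, and the transpose of $f$ on the $i$-th factor is the multiplication by $z_i$. So, by lemmas \ref{hopf} and \ref{iso}, $\overline\I_{n+1}$ is dual to $H^1(C)^{\mathfrak S_{n+1}}$. Here $C$ is the dual of the multilinear part of $\m\otimes\Lambda\m$ on $n+1$ letters; it is a complex of free $\K[z_0,\ldots,z_n]$-modules. According to the first letter $x$ of the first factor, $C$ splits into $n+1$ summands. Each is dual to the multilinear part of $\F_{z_x}\otimes\Lambda\m$ on the $n$ other letters.

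If $h(n)\neq0$, then $H^1(C)$ has positive rank, and so do its invariants by Galois descent.

If $h(n)=0$, then $H^1(C)$ is a torsion submodule of $C^1/dC^0$. In multilinear degree $n\geq2$, the action $\F_\lambda\otimes\m\longrightarrow\F_\lambda$ is onto if $\lambda\neq0$, as $1\cdot v=\lambda v$. It is also onto if $\lambda=0$ and no $z_y$ vanishes, as $y\cdot v=z_yP_y(v)$. It is therefore onto outside a set of codimension $2$. So $d:C^0\longrightarrow C^1$ is injective modulo any irreducible polynomial, and its cokernel is torsion-free. Hence $H^1(C)=0$. \end{proof}

\begin{lemma}\label{deg}
For generic parameters, $\dim H_q(\m,\F_\lambda)[Z]\leq\dim H_q(\m^2)[Z]$ for all $q$, and both sides have the same Euler characteristic.
\end{lemma}

\begin{proof} Up to a scalar, the differential of $Sh(Z)\otimes\Lambda\m$ is $d_0+\lambda^{-1}d_1$, where $d_0$ is the Koszul differential and $d_1$ is the differential for $\F_0$. We use the spectral sequence given by the powers of $\lambda^{-1}$.

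As $Sh(Z)$ is a polynomial algebra \cite{Reu}, the homology of $d_0$ is the exterior algebra on $H_1\simeq\m^2$. An element $ab$, with $a,b\in\m$, corresponds to the cycle $1\otimes ab-a\otimes b$. The inverse map $\eta$ is given by $\eta(1\otimes v)=0$ and $\eta(u\otimes v)=-uv$ for $u\in\m$.

The operator $d_1$ is a differential operator of order $\leq2$, and the induced operator vanishes on $H_1$. The latter is thus determined by its values on $\Lambda^2H_1$. Now $\eta d_1(1\otimes v\wedge w)=0$, and $\eta d_1(u\otimes v\wedge w)=D_w(uv)-D_v(uw)$ for $u\in\m$. It follows that:
$$\eta d_1\big((1\otimes ab-a\otimes b)(1\otimes cd-c\otimes d)\big)=D_{ab}(cd)-D_{cd}(ab)=-[ab,cd].$$
So the induced operator is the Chevalley--Eilenberg differential of $\m^2$, and the next page is $H_*(\m^2)$. \end{proof}

\subsection{Necessary relations}

\begin{prop}\label{low}
If $2\leq n\leq7$, then $h(n)\neq0$.
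\end{prop}

\begin{proof} If $|Z|=n$, then $\dim\m^2[Z]=n!-(n-1)!$. This gives the following dimensions, and $\Lambda^q\m^2[Z]=0$ for $q=0$ and $q\geq4$.
$$\begin{array}{c|c|c|c|c|c|c}
n&2&3&4&5&6&7\\ \hline
\m^2[Z]&1&4&18&96&600&4320\\
\Lambda^2\m^2[Z]&0&0&3&40&430&4536\\
\Lambda^3\m^2[Z]&0&0&0&0&15&420\\ \hline
\mbox{alternating sum}&1&4&15&56&185&204
\end{array}$$
On four letters $a,b,c,d$, the bracket is injective on $\Lambda^2\m^2$. Indeed, for $z_a=1$ and $z_b=z_c=z_d=0$, its values are $bP_a(cd)$, $cP_a(bd)$ and $dP_a(bc)$, which are independent.

If $n=6$ or $7$, each term of $\Lambda^3\m^2[Z]$ has two factors of length $2$. So the component of the differential with a factor of length $4$ is injective, and $H_3(\m^2)[Z]=0$. By lemma \ref{deg}, $h(n)$ is at least the last row of the table. \end{proof}

\subsection{Boundedness of the relations}\label{s33}

{\bf Notations.} Let $Z=I\sqcup W$. We put $C=Sh(W)$ and $\OO=C^{\otimes I}$, with augmentation ideals $\n$ and $\NN$. For $c\in C$, we denote by $c^{(i)}\in\OO$ its copy in the factor $i$, and we put $p_c=\sum_{i\in I}z_ic^{(i)}$. We write $D=D^I+D^W$, according to the parameters involved, and we split the bracket likewise.

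For $J\subseteq I$, let $\cN_J$ be spanned by the words which contain each letter of $J$ once and no other letter of $I$. By triangularity, the following map identifies $C\otimes C^{\otimes J}\otimes Sh(J)[J]$ with $\cN_J$:
$$c\otimes\bigotimes_{i\in J}c_i\otimes P_{i_1}\ldots P_{i_k}(1)\longmapsto c\,P_{i_1}\big(c_{i_1}P_{i_2}(c_{i_2}\ldots P_{i_k}(c_{i_k})\ldots)\big).$$
In particular, $\cN=\cN_I$ is a free $C\otimes\OO$-module. The inductive definitions of the two products give the following rules.
\begin{enumerate}
\item[(R1)] Shuffle products $\cN_J\otimes\cN_{J'}\longrightarrow\cN_{J\sqcup J'}$ are computed factor by factor. So $\cK=\cN\cap\m^2$ is equal to $\n\cN+C\otimes\OO\otimes\m^2[I]$.
\item[(R2)] If $v\in\n$, then $D^I_v$ acts on $\cN$ as the multiplication by $p_v$, and $D^W_v$ acts as the derivation $D_v$ on the factors $C$.
\item[(R3)] Let $I=J\sqcup J'$, $u\in\m[J]$, $v\in\m[J']$, $c\in C$, $o\in C^{\otimes J}$ and $o'\in C^{\otimes J'}$. If $v\circ_iu$ is the coefficient of $z_i$ in $D_uv$, then:
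$$[c\,o\,u,\;o'v]^I=c\,oo'\,D_vu-oo'\sum_{i\in J'}z_i\,c^{(i)}\,v\circ_iu.$$
\end{enumerate}

\begin{lemma}\label{four}
If $|I|\geq4$ and no $z_i$ vanishes, then $\m[I]$ is spanned by elements $D_vu$, with $u\in\m$ and $v\in\m^2$.
\end{lemma}

\begin{proof} For letters $x$ and $y$, we have $D_v(x)=z_xP_x(v)$ and $D_vP_x(y)=P_x(z_xvy+z_yP_y(v))$. So the span contains the multilinear elements of $P_x(\m^2)$ and of $P_xP_y(\m^2)$. By lemma \ref{trees} of the appendix, the $P_y(\m^2)$ span $Q$ on three or more letters. \end{proof}

\begin{prop}\label{fin}
For generic parameters and $|Z|$ large enough, $H_1(\m^2)[Z]=0$.
\end{prop}

\begin{proof} We take $|I|=4$, and we multiply the parameters of $W$ by a new indeterminate $\varepsilon$. If $H_1(\m^2)[Z]\neq0$, there is a linear form $\varphi_0+\varepsilon\varphi_1+\ldots$ on $\m^2[Z]=\cK[Z]$, with $\varphi_0\neq0$, which kills $[u,v]^I+\varepsilon[u,v]^W$ for all $u,v\in\m^2$. We extend it by zero to the other components of $\cK$. The integers $k,k',b$ below do not depend on $W$.\\

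{\it First step.} By (R2), $\varphi_0$ kills $p_v\cK$ for $v\in\n^2$. By lemma \ref{power} of the appendix, it kills $\NN^k\cK$ for some $k\geq1$. Let us apply (R3) with $c\in\n^k$ and $v\in\m^2$. As $v\circ_iu\in\m^2$, the last sum lies in $\NN^k\cK$. By lemma \ref{four}, $\varphi_0$ also kills $\n^k\cN$.\\

{\it Second step.} Let $u\in\cK$ and $v\in\n^{k+1}$. As $D_u^W$ is a derivation, $D^W_uv\in\n^k\cN$. So the coefficient of $\varepsilon$ gives:
\begin{equation}\label{eps}
\varphi_0(D^W_vu)=-\varphi_1(p_vu).
\end{equation}
The operator $D_v^W$ preserves $\NN^k\cK$, so $\varphi_1$ kills $p_v\NN^k\cK$. By lemma \ref{power}, $\varphi_1$ kills $\NN^b\cK$, with $b=k+k'$ for some $k'\geq1$. If now $v\in\n^b$, then $p_v\in\NN^b$, and (\ref{eps}) gives $\varphi_0(D^W_v\cK)=0$.\\

{\it Last step.} We have shown that $\varphi_0$ is a form on the coinvariants of $\cK/(\NN^k\cK+\n^k\cN)$ under $\n^b$, acting by $D^W$. We filter this module by the powers of the augmentation ideal of $C\otimes\OO$. By (R1) and (R2), the filtration is finite, and each subquotient is a quotient of a finite sum of modules $(\n/\n^2)^{\otimes j}$ with $j\leq2k$. By proposition \ref{tensor} of the appendix, the coinvariants have no multilinear component if $|W|$ is large enough. Then $\varphi_0=0$, a contradiction. \end{proof}

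\begin{theo}\label{thm1}
We have $8\leq r(1)<\infty$, and relations of each weight $2,\ldots,8$ are necessary. In the presentation of \cite[theorem 30]{F1}, it is enough to keep the relations between trees with at most $r(1)$ vertices.
\end{theo}

\begin{proof} Weight $2$ is necessary, as $\mathcal{R}_2$ is not empty. Weights $3$ to $8$ are necessary by lemma \ref{hn} and proposition \ref{low}. By lemma \ref{deg} and proposition \ref{fin}, $h(n)=0$ for large $n$, so $r(1)<\infty$ by lemma \ref{hn}. Finally, the relations of \cite{F1} are homogeneous, and the weight of a tree is its number of vertices. \end{proof}

{\bf Remark.} Assume that $H_1(\m^2)[I]=0$ for $|I|=8$ and generic parameters. Let us take the parameters of $W$ equal to zero. By (R3) and lemma \ref{four}, the brackets then span an $\OO$-submodule of $\cK$ which maps onto $\cK/\NN\cK$. By Nakayama's lemma and semicontinuity, $h(n)=0$ for all $n\geq8$. So $r(1)=8$ would follow from the surjectivity of the bracket on eight letters, a map between spaces of dimensions $49644$ and $35280$. We have not carried out this computation.

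\section{Appendix}

\subsection{A three-term equation}

We use the notations of section 2, with $m=2$ and $U=Vect(x_1,x_2)$.

\begin{prop}\label{three}
Let $F\in T\otimes T$ be such that $F^\circ=-F$. We put $E=S_1F$ and $H=\Gamma(E)$. If $x'F+\Gamma(Ex')+H^\circ x''=0$ for all $x\in U$, then $F=0$.
\end{prop}

\begin{proof} The space of solutions is graded by the number of occurrences of each letter, and is stable under $\mathfrak{sl}(U)$. Let $F$ be a nonzero homogeneous solution. We can assume that $\K$ contains a primitive cube root of unity $\zeta$.

We put $N_x(u\otimes v)=u^{(1)}\otimes u^{(2)}xS(u^{(3)})v$, and we denote by $N_x^\circ$ its conjugate by the flip. Then $\Gamma(Ex')=Hx'+N_xH$. The equation and its flip are:
\begin{align}
x'F+Hx'+N_xH+H^\circ x''&=0,\label{a}\\
-x''F+H^\circ x''+N_x^\circ H^\circ+Hx'&=0.\label{c}
\end{align}

{\it First step.} Let $L\subseteq T$ be the free Lie algebra. For the Poincar\'e--Birkhoff--Witt filtration, the graded algebra of $T\otimes T$ is the polynomial algebra in the $\ell'$ and $\ell''$, where $\ell$ runs through a homogeneous basis of $L$. The elements $F,H,H^\circ$ have the same order $k$. Let $\sigma$ be the symbol of $F$.

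In order $k+1$, (\ref{a}) says that $x'(F+H)+x''(H+H^\circ)$ has order $\leq k$, for $x=x_1$ and $x=x_2$. As $\delta=x_1'x_2''-x_2'x_1''$ is nonzero, we obtain $H=-F+G_1$ and $H^\circ=F+G_2$, with $G_1,G_2$ of order $<k$. Let $\gamma_1,\gamma_2$ be their symbols in order $k-1$.

We put $\ell_x=[x,\ell]$. The operator $N_x-x''$ preserves the order, and its symbol is the derivation $\ell'\mapsto-\ell_x''$, $\ell''\mapsto0$. So, in order $k$, (\ref{a}) and (\ref{c}) read:
$$\mathcal D_1\sigma+(x'+x'')\gamma_1+x''\gamma_2=0,\qquad \mathcal D_2\sigma+x'\gamma_1+(x'+x'')\gamma_2=0,$$
where $\mathcal D_1$ and $\mathcal D_2$ are the derivations defined by:
$$\mathcal D_1\ell'=\ell_x'+\ell_x'',\quad \mathcal D_1\ell''=-\ell_x'',\qquad \mathcal D_2\ell'=\ell_x',\quad \mathcal D_2\ell''=-\ell_x'-\ell_x''.$$
We use the coordinates $\pi(\ell)=\ell''-\zeta^2\ell'$ and $\bar\pi(\ell)=\ell''-\zeta\ell'$. The derivation $\mathcal D_1+\zeta\mathcal D_2$ kills $\pi(\ell)$ and sends $\bar\pi(\ell)$ to $(\zeta^2-\zeta)\pi(\ell_x)$. Moreover:
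$$(\mathcal D_1+\zeta\mathcal D_2)\sigma=-\pi(x)(\gamma_1-\zeta^2\gamma_2).$$
We eliminate the right side between $x=x_1$ and $x=x_2$. With $\xi=\pi(x_2)x_1-\pi(x_1)x_2$, this gives:
$$\sum_\ell\frac{\partial\sigma}{\partial\bar\pi(\ell)}\,\pi([\xi,\ell])=0.$$
The symbol $\sigma$ is antisymmetric, so it is not constant. Let $d$ be the largest length of an $\ell$ on which it depends. The variables of length $d+1$ show that $\sum_{|\ell|=d}(\partial\sigma/\partial\bar\pi(\ell))\,\ell$ commutes with $\xi$, in a free Lie algebra over a field of rational functions. So this sum is proportional to $\xi$. The same holds with $\pi$ and $\bar\pi$ exchanged.

Therefore $d=1$, $\sigma$ does not involve $x_0$, and $\sigma$ is killed by $\sum_i\pi(x_i)\partial/\partial\bar\pi(x_i)$ and by $\sum_i\bar\pi(x_i)\partial/\partial\pi(x_i)$. These two operators generate a copy of $\mathfrak{sl}_2$, whose invariants are the polynomials in $\delta$. So $\sigma$ is a multiple of $\delta^j$, and $j$ is odd by antisymmetry.

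In particular, every homogeneous solution has the same degree in $x_1$ and in $x_2$. So all solutions are $\mathfrak{sl}(U)$-invariant. After rescaling, and modulo terms of order $\leq2j-2$, $E$ is then the symmetrization of:
$$\delta^j+\delta^{j-1}\big(c\,[x_1,x_2]'+c^*[x_1,x_2]''\big),$$
for some scalars $c,c^*$. The antisymmetry of $F=S_1E$ gives $c^*=c$.\\

{\it Second step.} We send $T$ to the enveloping algebra of the Lie algebra with basis $h,e$ and bracket $[h,e]=e$, by $x_1\mapsto h$, $x_2\mapsto e$ and $x_0\mapsto0$. We put $s=h'$ and $t=h''$, and we write $\approx$ for equality modulo polynomials of degree $\leq j-2$. The image of $E$ is $\sum_{a+b=j}(e')^a(e'')^bf_a(s,t)$, with:
$$f_a\approx\binom ja\Big(s+\frac a2\Big)^b\Big(-t-\frac b2\Big)^a+c\,g_a,\qquad\sum_{a+b=j}g_aX^aY^b=(sY-tX)^{j-1}(X+Y).$$
Modulo $e''$, the images of $F$, $H$ and $H^\circ$ are $(e')^jf$, $(e')^j\eta$ and $(e')^j\theta$, for polynomials $f,\eta,\theta$ in $s,t$. By definition of $\Gamma$ and the binomial formula:
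\begin{align}
\eta&=f_j(s+t,t)\approx-t^j+c\,t^{j-1},\label{eta}\\
\theta&=\sum_{a+b=j}f_a(s+t+b,s)\approx t^j+\Big(j+\binom j2+2c\Big)t^{j-1}.\label{theta}
\end{align}
Still modulo $e''$, equation (\ref{a}) for $e$, equation (\ref{c}) for $e$, and equation (\ref{a}) for $h$ give respectively:
$$f(s,t)=-\eta(s+1,t),\qquad\theta(s,t+1)=-\eta(s+1,t),\qquad(s+j)f+(s+t)\eta+t\theta=0.$$
Hence:
$$(s+t)\eta(s,t)-(s+j)\eta(s+1,t)-t\,\eta(s+1,t-1)=0.$$
This equation has the solution $\eta_0=t(t-1)\ldots(t-j+1)$. It has no nonzero solution of degree $<j$. Indeed, the leading form of such a solution would be killed by $t\partial_t-s\partial_s-t\partial_s-j$, which is triangular on the monomials $s^at^b$, with diagonal entries $b-a-j\neq0$.

By (\ref{eta}), $\eta=-\eta_0$. So $c=\binom j2$, and $\theta=\eta_0(t-1)\approx t^j-\binom{j+1}2t^{j-1}$. Comparing with (\ref{theta}), we obtain $j+3\binom j2=-\binom{j+1}2$, which is impossible for $j\geq1$. \end{proof}

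\subsection{Coinvariants of the tensor powers of $Q$}\label{s42}

We use the notations of section \ref{s3}, with generic parameters.

\begin{lemma}\label{power}
Let $Z=I\sqcup W$, with $I\neq\emptyset$.
\begin{enumerate}
\item For all $b\geq1$, the ideal of $\OO$ generated by the $p_v$, $v\in\n^b$, contains $\NN^k$, for some $k$ depending only on $b$ and $|I|$.
\item There are an integer $s\geq2$ and scalars $c_\pi$, depending only on the parameters of $I$, such that for all $v_1,\ldots,v_s\in\n$:
$$p_{v_1\ldots v_s}=\sum_\pi c_\pi\prod_{J\in\pi}p_{v_J}.$$
Here $\pi$ runs through the partitions of $\{1,\ldots,s\}$ with at least two blocks, and $v_J=\prod_{l\in J}v_l$.
\end{enumerate}
\end{lemma}

\begin{proof} We follow \cite{SV}. Let $r=|I|$ and $q_a=\sum_{i\in I}z_it_i^a$. The only common zero of $q_b,\ldots,q_{b+r-1}$ is the origin. Otherwise, after grouping the equal nonzero $t_i$, a Vandermonde determinant would force a nonempty sum of $z_i$'s to vanish. So these polynomials generate an ideal containing a power of each $t_i$.

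For $b=1$, this shows that the polynomial ring is a finite module over the algebra generated by $q_1,\ldots,q_r$. So the algebra generated by all the $q_a$ is finitely generated, and $q_s$ is a polynomial in $q_1,\ldots,q_{s-1}$ for large $s$.

Both points follow by substituting $t_i=\sum_l\theta_lv_l^{(i)}$ and taking the part which is multilinear in the indeterminates $\theta_l$. \end{proof}

\begin{lemma}\label{trees}
Let $b\geq2$. If $|Z|>b^{2b}$, or if $b=2$ and $|Z|\geq3$, then $Q[Z]$ is spanned by elements $P_x(v)$, with $v\in\m^b$.
\end{lemma}

\begin{proof} We use the tree calculus of \cite{SW}. To a rooted tree on $Z$, with root $x$ and branches $t_1,\ldots,t_k$, we attach the element $P_x(t_1\ldots t_k)$, inductively. The ladders give all the words. We use the identity:
\begin{equation}\label{rb}
P_x(u)P_y(w)=P_x(uP_y(w))+P_y(wP_x(u)).
\end{equation}
It shows that, in $Q$, moving the root only changes the sign. So it is enough to show that $Q[Z]$ is spanned by trees having a vertex of valence $\geq b$. This is clear for $b=2$.

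Let $y$ and $y'$ be two neighbours of a vertex $x$, taken as the root. By (\ref{rb}), the tree is the sum of the two trees obtained by replacing the edge $xy'$, or the edge $xy$, by $yy'$. If the valences of $y$ and $y'$ are both at least that of $x$, the sum of the squares of the valences increases in both new trees.

So $Q[Z]$ is spanned by trees in which no vertex has two such neighbours. Along a path in such a tree, once the valence fails to increase, it decreases strictly. If all valences are $<b$, paths thus have fewer than $2b$ vertices, and the tree has at most $b^{2b}$ vertices. \end{proof}

\begin{prop}\label{tensor}
For all $j\geq0$ and $b\geq2$, there is an integer $N(j,b)$ such that, if $|Z|>N(j,b)$, then $Q^{\otimes j}[Z]$ is spanned by elements $D_v\mu$, with $v\in\m^b$ and $\mu\in Q^{\otimes j}$.
\end{prop}

\begin{proof} By induction on $j$. The case $j=0$ is trivial. The case $j=1$ is lemma \ref{trees}, since $D_v(x)=z_xP_x(v)$.

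Let $j\geq2$. In the coinvariants, $D_vq\otimes\mu\equiv-q\otimes D_v\mu$ for $v\in\m^b$. By the case $j=1$, it is therefore enough to kill the elements $q\otimes\mu$, where $Z=I\sqcup W$, $1\leq|I|\leq N(1,b)$, $q\in\m[I]$ and $\mu\in Q^{\otimes(j-1)}[W]$.

Following \cite{OG}, for $v_1,v_2,\ldots\in\n^b$, we define noncommutative polynomials in the symbols $D_v$, $v\in\n^b$, by $\{v_1\}=D_{v_1}$ and:
$$\{v_1,\ldots,v_l\}=D_{v_l}\{v_1,\ldots,v_{l-1}\}-\sum_{i<l}\{v_1,\ldots,D_{v_l}v_i,\ldots,v_{l-1}\}.$$
By (R2) and an induction, $\{v_1,\ldots,v_l\}q=p_{v_1}\ldots p_{v_l}q$. With the notations of lemma \ref{power}, the operator
$$\Omega=D_{v_1\ldots v_s}-\sum_\pi c_\pi\{(v_J)_{J\in\pi}\}$$
thus kills $q$. Let $\Omega^*$ be its image under the antiautomorphism $D_v\mapsto-D_v$. Then $q\otimes\Omega^*\nu\equiv\Omega q\otimes\nu=0$ for all $\nu\in(\n/\n^2)^{\otimes(j-1)}$.

It remains to show that such elements $\Omega^*\nu$ span $Q^{\otimes(j-1)}[W]$. We multiply the parameters of $I$ by an indeterminate $t$. They remain generic, and $c_\pi$ becomes $t^{1-|\pi|}c_\pi$. At $t=\infty$, $\Omega^*\nu$ specializes to $-D_{v_1\ldots v_s}\nu$. By the induction hypothesis, these elements span $Q^{\otimes(j-1)}[W]$ as soon as $|W|>N(j-1,bs)$. By semicontinuity, so do the $\Omega^*\nu$. As $|I|$ is bounded, the proposition follows. \end{proof}

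\begin{thebibliography}{99}

\bibitem{CL} F. Chapoton and M. Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Internat. Math. Res. Notices (2001), no. 8, 395--408.

\bibitem{FF} B. L. Feigin and D. B. Fuchs, \emph{Homology of the Lie algebra of vector fields on the line}, Funct. Anal. Appl. \textbf{14} (1980), 201--212.

\bibitem{FKK} B. Feigin, A. Kanel-Belov and A. Khoroshkin, \emph{On Noetherianity of tensor modules and homology of subalgebras of vector fields}, arXiv:2211.08510.

\bibitem{F1} L. Foissy, \emph{The Hopf algebra of Fliess operators and its dual prelie algebra}, arXiv:1304.1726.

\bibitem{F2} L. Foissy, \emph{A pre-Lie algebra associated to a linear endomorphism and related algebraic structures}, Eur. J. Math. \textbf{1} (2015), 78--121, arXiv:1309.5318.

\bibitem{F3} L. Foissy, \emph{Extension of the product of a post-Lie algebra and application to the SISO feedback transformation group}, arXiv:1705.08132.

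\bibitem{GDE} W. S. Gray, L. A. Duffaut Espinosa and K. Ebrahimi-Fard, \emph{Fa\`a di Bruno Hopf algebra of the output feedback group for multivariable Fliess operators}, Systems Control Lett. \textbf{74} (2014), 64--73.

\bibitem{OG} J.-M. Oudom and D. Guin, \emph{On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory \textbf{2} (2008), 147--167.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{SV} A. N. Sergeev and A. P. Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. \textbf{245} (2004), 249--278.

\bibitem{SW} D. Sinha and B. Walter, \emph{Lie coalgebras and rational homotopy theory, I: Graph coalgebras}, arXiv:math/0610437.

\end{thebibliography}

\end{document}
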